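# A moment proof of identifiability and posterior contraction in the Shape Invariant Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curves made of an unknown shape $f^0$, a random shift of unknown law $g^0$, and white noise. Bontemps and Gadat stated that this model is identifiable and that a posterior distribution contracts around $f^0$ and $g^0$ at logarithmic rates. We give a short proof built on one Gaussian integral and Hoeffding's inequality. For Sobolev regularities $s$ and $\nu$, the rates are $(\log\log n/\log n)^s$ and $(\log\log n/\log n)^\nu$. They are optimal and need no lower bound on the Fourier coefficients of $g^0$. We also show that the original prior and the printed rates have to be corrected.

## 1. Introduction

The Shape Invariant Model (SIM) describes noisy copies of one periodic curve, each translated by an unobserved random amount. Its Bayesian analysis is due to Bontemps and Gadat [BG1, BG2]; see also the journal article [BG3]. Our comparisons refer to the text of [BG2]. Its main result, Theorem 2.3, is the contraction of the posterior around the shape and the shift density.

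That proof first obtains Hellinger contraction from the mixture estimates of [BG1] and the general theorem of [GGV]. It then inverts the map $(f,g)\mapsto\mathbb P_{f,g}$ through total variation lower bounds, Chebyshev polynomials and Bessel asymptotics. We instead exhibit bounded statistics whose expectations are explicit multiples of the Fourier coefficients of $f$ and $g$. The posterior learns these expectations at a polynomial rate, and it only remains to divide. The main theorem then needs no entropy bound, no Hellinger contraction and no special function.

Several ideas come from earlier work.

- Recovering a shifted signal from moments is standard in multi-reference alignment [ABL, BNR], and was extended to compactly supported functions in [ALSS].
- The first Fourier coefficient of a curve follows the circular structural model. Its minimax rate, a power of $\log\log n/\log n$, is due to Goldenshluger [Go]. See [CG] for an unknown radius and noise law.
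- Testing a posterior with empirical means goes back to Schwartz [Sc], and to [GN] for rates. A change of measure to an approximation of the truth appears in [Ha].
- Our lower bound combines moment matching, as in [BNR], with the random signs used for individual lower bounds in [AGK].

Section 2 states the results and the corrections to [BG2]. Sections 3.1, 3.2 and 4 prove the main theorem. Section 3.3 recovers the Hellinger rate as a by-product, Section 5 proves optimality, and the appendix treats the priors on $g$.

## 2. Model, notation and main results

### 2.1. Statistical setting

**The model.** Functions are 1-periodic, $e_k(x)=e^{2\pi\mathrm ikx}$, and $\theta_k=\theta_k(f)$ is the $k$-th Fourier coefficient of $f\in L^2_{\mathbb C}$. Observing a curve $dY(x)=f(x-\tau)dx+dW(x)$ amounts to observing
$$Y_k=\theta_ke^{-2\pi\mathrm ik\tau}+\xi_k,\qquad k\in\mathbb Z .$$
Here $\tau\sim g$, and the $\xi_k$ are independent of $\tau$ and i.i.d. with density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. The law of $Y$ is $\mathbb P_{f,g}$. The data $\mathbf Y=(Y^1,\dots,Y^n)$ are i.i.d. under $\mathbb P_0=\mathbb P_{f^0,g^0}$.

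**Function classes.** We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms, and
$$|h|_r^2=\sum_k|k|^{2r}|\theta_k(h)|^2,\qquad c_k(g)=\int e^{-2\pi\mathrm ik\tau}dg(\tau).$$
We split $h=h_{\le L}+h_{>L}$ according to the frequencies $|k|\le L$ and $|k|>L$. Throughout, $s\ge1$, $\nu\ge1/2$, and
$$\mathcal F_s=\{f:\ |f|_s<\infty,\ \theta_1>0\},\qquad \mathfrak M_\nu(A)=\{\text{densities }g:\ |g|_\nu<A\}.$$
Positive constants $c,C$ may depend on $(f^0,g^0)$ and on the fixed parameters, but never on $n$.

### 2.2. The prior

The prior is $\Pi_n=\pi\otimes q$.

**Prior on $f$.** This is the prior of [BG2]. A degree $\ell\ge1$ is drawn from a law $\lambda$ with
$$e^{-C\ell^2\log^\rho\ell}\lesssim\lambda(\ell)\lesssim e^{-c\ell^2\log^\rho\ell},\qquad 1<\rho<2 .$$
Given $\ell$, the shape has law $\pi_\ell$, under which the coefficients are independent:

- $\theta_k=0$ for $|k|>\ell$;
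- $\theta_1\sim|\mathcal N_{\mathbb R}(0,\sigma_n^2)|$;
- $\theta_k\sim\mathcal N_{\mathbb C}(0,\sigma_n^2)$ otherwise.

The variance is $\sigma_n^2=n^{-1/4}(\log n)^{-3/2}$.

**Prior on $g$.** We only use that, for some $b\ge1/\nu$ and all small $\epsilon$,
$$q(\mathfrak M_\nu(2A))=1,\qquad q(\|g-g^0\|_1\le\epsilon)\ge\exp\big(-C\epsilon^{-b}\log(1/\epsilon)\big).\tag{$Q_b$}$$
Let $B$ be a Brownian bridge, let the $Z_m$ be independent standard normal variables, and put $Jh(t)=\int_0^th-t\int_0^1h$. For an integer $r\ge1$, set
$$w(t)=J^{r-1}B(t)+\sum_{1\le m<r}Z_m(\sin2\pi mt+\cos2\pi mt),\qquad p_w=\frac{e^w}{\int_0^1e^w}.$$
In [BG2], $q$ is the law of $p_w$ with $r=\lfloor\nu+1/2\rfloor$, restricted to $\mathfrak M_\nu(2A)$. This is a restriction to a null set, but one more integration repairs it.

**Proposition 2.1.** *Let $g^0\in\mathfrak M_\nu(A)$ be arbitrary; it may vanish.*

*(a) If $r\le\nu+1/2$, then $|p_w|_\nu=\infty$ almost surely.*

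*(b) If $r>\nu+1/2$ and $\nu>1/2$, the law of $p_w$ conditioned on $\mathfrak M_\nu(2A)$ satisfies $(Q_b)$ for some $b$.*

*(c) Let $\zeta_m$ be i.i.d. $\mathcal N_{\mathbb C}(0,1)$. The law of the $L^2$ projection of $1+2\Re\sum_{m\ge1}m^{-\nu-1/2}\zeta_me_m$ onto the densities with $|g|_\nu\le A$ satisfies $(Q_{1/\nu})$.*

### 2.3. Main results

We say that a property holds *a posteriori* if its posterior probability tends to 1 in $\mathbb P_0$-probability. Put
$$a=\frac1{b+2}\wedge\frac s{2s+2}\wedge\frac38,\qquad \epsilon_n=n^{-a}\log n,\qquad t_n=\frac{\log\log n}{\log n}.$$

**Theorem 2.1.** *Assume $|f^0|_s<\infty$, $\theta_1^0\ge0$ and $(Q_b)$. A posteriori, the Hellinger distance satisfies $d_H(\mathbb P_{f,g},\mathbb P_0)\le\epsilon_n$.*

One can always arrange $\theta_1^0\ge0$ by translating $f^0$ and $g^0$ in opposite directions. For prior (c), $a=\frac\nu{2\nu+1}\wedge\frac s{2s+2}\wedge\frac38$, which is the exponent of [BG2, Theorem 2.1]. For prior (b) we claim only some exponent $a>0$.

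**Theorem 2.2.** *The map $(f,g)\mapsto\mathbb P_{f,g}$ is injective on the pairs where $f\in L^2_{\mathbb C}$, $\theta_1>0$, and $g$ is any probability measure on the circle.*

This removes the assumption of [BG2, Theorem 2.2] that no $c_k(g)$ vanishes.

**Theorem 2.3 (main theorem).** *Let $f^0\in\mathcal F_s$ and $g^0\in\mathfrak M_\nu(A)$. Let $q$ be prior (b), prior (c), or any prior satisfying $(Q_b)$ for some $b$. For $M$ large enough, a posteriori,*
$$\|g-g^0\|\le Mt_n^\nu\qquad\text{and}\qquad\|f-f^0\|\le Mt_n^s .$$

For $\beta>\nu+1/2$ and a small $c_*>0$, let $\Theta$ be the set of $(f,g)\in\mathcal F_s\times\mathfrak M_\nu(A)$ with $|f|_s\le2$ and $|c_k(g)|\ge c_*|k|^{-\beta}$ for all $k\ne0$.

**Theorem 2.4.** *Let $\eta_n\to0$, and let $\hat\Pi_n$ be any data-dependent probability measures. Along any given subsequence of sample sizes, some fixed $(f^0,g^0)\in\Theta$ satisfies*
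$$\liminf\ \mathbb E_0\hat\Pi_n\big(\|g-g^0\|\le\eta_nt_n^\nu\big)\le1/2 .$$
*The same statement holds for the event $\|f-f^0\|\le\eta_nt_n^s$.*

Taking point masses and using Markov's inequality shows that the minimax squared risks on $\Theta$ are at least $ct_n^{2\nu}$ and $ct_n^{2s}$. This contains [BG2, Theorem 2.4].

**Comparison with [BG2, Theorem 2.3].**

- Part (i) prints the rate $(\log n)^{-\nu}$ for $g$. We do not prove that rate: by Theorem 2.4 it is false for every prior. The cut-off equation $k\log k\asymp\log n$ in the original proof gives $k\asymp1/t_n$, hence our rate $t_n^\nu$.
- Part (ii) assumes $|c_k(g^0)|\ge c|k|^{-\beta}$. Its proof ends with $\|f-f^0\|^2\lesssim(\log n)^{-\kappa}$, where $\kappa=4s\nu/(2s+2\beta+1)$. Since $\kappa<2s$, Theorem 2.3 improves this bound and drops the assumption.
- The statement of (ii) omits the square. That version follows from Theorem 2.3 when $\kappa<s$, and is false by Theorem 2.4 when $\kappa\ge s$.

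Theorem 2.3 therefore contains the original statement whenever that statement is true, and gives the optimal replacement otherwise.

## 3. Concentration of the posterior distribution

This section uses the assumptions of Theorem 2.1.

### 3.1. Two changes of measure

Let $\mathbb E_W$ denote expectation under pure noise. All densities are taken with respect to that law. Writing $f^\tau=f(\cdot-\tau)$, the density of $\mathbb P_{f,g}$ is
$$p_{f,g}=\int\gamma_{f^\tau}\,dg(\tau),\qquad \gamma_u=\exp\Big(2\Re\sum_k\overline{\theta_k(u)}Y_k-\|u\|^2\Big).$$
The Gaussian Laplace transform gives
$$\mathbb E_W[\gamma_u\gamma_v/\gamma_z]=e^{2\Re\langle u-z,\,v-z\rangle}.\tag{3.1}$$
Put $\chi^2(p'|p)=\mathbb E_W[(p'-p)^2/p]$.

**Lemma 3.1.** *If $\|f\|,\|f'\|\le R$, then $\chi(p_{f',g'}|p_{f,g})\le C_R\,(\|f-f'\|+\|g-g'\|_1)$.*

*Proof.* Consider the norm $\|h\|_*^2=\mathbb E_W[h^2/p_{f,g}]$. By Jensen's inequality, it is at most $\sup_{\|z\|\le R}\mathbb E_W[h^2/\gamma_z]$. Let $\|u\|,\|v\|\le R$, and put $x=\|u-z\|^2$, $y=\|v-z\|^2$. By (3.1), $\mathbb E_W[\gamma_u^2/\gamma_z]=e^{2x}$ and
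$$\mathbb E_W[(\gamma_u-\gamma_v)^2/\gamma_z]=(e^x-e^y)^2+2e^{x+y}\big(1-e^{-\|u-v\|^2}\big).$$
Hence $\|\gamma_u\|_*\le C_R$ and $\|\gamma_u-\gamma_v\|_*\le C_R\|u-v\|$. Now apply the triangle inequality to
$$p_{f',g'}-p_{f,g}=\int(\gamma_{f'^\tau}-\gamma_{f^\tau})\,g'(\tau)d\tau+\int\gamma_{f^\tau}\,(g'-g)(\tau)d\tau.\qquad\square$$

Write $\Lambda_{f,g}=\prod_jp_{f,g}(Y^j)$, $\Lambda_0=\Lambda_{f^0,g^0}$ and $\bar\Lambda=\int\Lambda_{f,g}\,d\Pi_n$. For densities $\Lambda,\Lambda'$ of the sample and $0\le U\le1$, the Cauchy–Schwarz inequality gives
$$\mathbb E_W[\Lambda'U]^2\le\mathbb E_W[\Lambda'^2/\Lambda]\;\mathbb E_W[\Lambda U].\tag{3.2}$$
For product densities, the first factor is $(1+\chi^2)^n\le e^{n\chi^2}$.

**Lemma 3.2.** *For a parameter set $\mathcal B$ and a test $\phi\in\{0,1\}$,*
$$\mathbb E_0\Pi_n(\mathcal B|\mathbf Y)\le\mathbb E_0\phi+\Big(\Delta\int_{\mathcal B}\mathbb E_{f,g}(1-\phi)\,d\Pi_n\Big)^{1/2}.$$
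*(i) One can always take $\Delta=e^{o(n\epsilon_n^2)}$.*

*(ii) Let $L\ge1$. If $\mathcal B\subset\{\ell>L\}$ depends only on $f_{>L}$, and $\phi$ depends only on the moduli $|Y_k^j|$ with $|k|>L$, one can take $\Delta=e^{CnL^{-2}}/\lambda(L)$.*

*Proof.* We bound $\mathbb E_0U$, where
$$U=(1-\phi)\,\Pi_n(\mathcal B|\mathbf Y)=(1-\phi)\,\bar\Lambda^{-1}\int_{\mathcal B}\Lambda_{f,g}\,d\Pi_n .$$

(i) By (3.2) with $\Lambda=\bar\Lambda$, we may take $\Delta=\mathbb E_W[\Lambda_0^2/\bar\Lambda]$. Let $V$ be the event
$$\ell=\lceil n^{a/s}\rceil,\qquad\max_{|k|\le\ell}|\theta_k-\theta_k^0|\le1/n,\qquad\|g-g^0\|_1\le n^{-a}.$$
On $V$ we have $\|f-f^0\|\le Cn^{-a}$. Restrict the integral $\bar\Lambda$ to $V$. Jensen's inequality and Lemma 3.1 then give $\Delta\le e^{Cn^{1-2a}}/\Pi_n(V)$. The bound on $\lambda$, the Gaussian densities and $(Q_b)$ give
$$-\log\Pi_n(V)\lesssim n^{2a/s}\log^\rho n+n^{a/s}\log n+\sigma_n^{-2}+n^{ab}\log n .$$
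This is $o(n^{1-2a}\log^2n)$, because $2a/s$, $1/4$ and $ab$ are all at most $1-2a$.

(ii) Put
$$\Lambda^*=\Lambda_{f^0_{\le L},\,g^0},\qquad\bar\Lambda_L=\int\Lambda_{f,g}\,d(\pi_L\otimes q),\qquad h=\Lambda^*/\bar\Lambda_L .$$
Since $\|f^0_{>L}\|\le C/L$, Lemma 3.1 and (3.2) give $(\mathbb E_0U)^2\le e^{CnL^{-2}}\mathbb E_W[\Lambda^*U]$.

The variable $h$ involves only the frequencies $|k|\le L$. Given $\tau$, the $Y_k$ are independent, and the law of $|Y_k|$ does not depend on $\tau$. So $h$ and $\phi$ are independent under every $\mathbb P_{f,g}$. As $\bar\Lambda\ge\lambda(L)\bar\Lambda_L$,
$$\mathbb E_W[\Lambda^*U]\le\lambda(L)^{-1}\int_{\mathcal B}\mathbb E_{f,g}[h]\ \mathbb E_{f,g}[1-\phi]\,d\Pi_n .$$
The first expectation depends only on $(f_{\le L},g)$, and the second only on $f_{>L}$. Given $f_{>L}\neq0$, the prior law of $(f_{\le L},g)$ is $\pi_L\otimes q$. The first expectation therefore averages to $\mathbb E_W[h\bar\Lambda_L]=1$. $\square$

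### 3.2. Bounded statistics and the moduli of the coefficients

**Lemma 3.3.** *Let $\mathcal T_n$ be a set of at most $n$ complex functions of one curve, each bounded by 1. A posteriori, $\max_{T\in\mathcal T_n}|\mathbb E_{f,g}T-\mathbb E_0T|\le\epsilon_n$.*

*Proof.* Let $\phi=1$ when the empirical mean of some $T$ differs from $\mathbb E_0T$ by more than $\epsilon_n/2$. By Hoeffding's inequality, both errors are at most $4ne^{-cn\epsilon_n^2}$. Apply Lemma 3.2(i). $\square$

**Proposition 3.4.** *For some $\delta>0$, a posteriori, $\sum_k\big||\theta_k|^2-|\theta_k^0|^2\big|\le n^{-\delta}$.*

*Proof.* A Gaussian integral, the case $m=0$ of (4.1) below, gives
$$\alpha_k:=e^{-|\theta_k|^2/2}=\mathbb E_{f,g}\big[2e^{-|Y_k|^2}\big].$$
Put $L_i=\lceil n^{(3/8)(2/3)^i}\rceil$, and fix $I\ge1$ such that $L_I\le n^{a/2}$ for large $n$.

*Point 1: $|k|\le L_I$.* By Lemma 3.3, $|\alpha_k-\alpha_k^0|\le2\epsilon_n$ a posteriori. Since $\alpha_k^0\ge e^{-\|f^0\|^2/2}$, these frequencies contribute at most $CL_I\epsilon_n\le Cn^{-a/2}\log n$.

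*Point 2: $|k|>L_0$.* Use Lemma 3.2(ii) with $L=L_1\sim n^{1/4}$, $\phi=0$ and $\mathcal B=\{\ell>L_0\}$. We have $\log\Delta\lesssim n^{1/2}\log^2n$ and $\Pi_n(\mathcal B)\le e^{-cn^{3/4}}$. So $\ell\le L_0$ a posteriori.

*Point 3: the $I$ remaining blocks.* For $1\le i\le I$ and $L=L_i$, put
$$S(f)=\sum_{L<|k|\le L_{i-1}}(1-\alpha_k),\qquad \hat S=\frac1n\sum_{j=1}^n\ \sum_{L<|k|\le L_{i-1}}\big(1-2e^{-|Y_k^j|^2}\big).$$
Take $\mathcal B=\{S(f)>L^{-1/8}\}$ and $\phi=\mathbf 1\{\hat S>L^{-1/8}/2\}$, and note that $S(f^0)\le CL^{-2}$.

The statistic $\hat S$ has mean $S(f)$ and is a sum of $O(nL^{3/2})$ independent terms bounded by $1/n$. By Hoeffding's inequality, both errors are at most $e^{-cnL^{-7/4}}$. As $L\to\infty$ and $L\lesssim n^{1/4}$, Lemma 3.2(ii) applies with
$$\log\Delta\lesssim nL^{-2}+L^2\log^2L=o(nL^{-7/4}).$$
Hence $S(f)\le L^{-1/8}$ a posteriori. For large $n$, this forces $|\theta_k|\le1$ on the block, and so $|\theta_k|^2\le4(1-\alpha_k)$.

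Points 2 and 3 give $\|f_{>L_I}\|^2\le4IL_I^{-1/8}$. Together with $\|f^0_{>L_I}\|^2\le CL_I^{-2}$ and Point 1, this proves the claim. $\square$

### 3.3. Proof of Theorem 2.1

This paragraph is not used for the main theorem. A posteriori, $\|f\|\le\|f^0\|+1$ by Proposition 3.4, and $\ell\le n^{1-2a}$ by Lemma 3.2(i) with $\phi=0$. Let $\mathcal B$ be the set of such parameters with $g\in\mathfrak M_\nu(2A)$ and
$$d_H^2(\mathbb P_{f,g},\mathbb P_0)=\mathbb E_W\big(\sqrt{p_{f,g}}-\sqrt{p_{f^0,g^0}}\big)^2>\epsilon_n^2 .$$

Round the Fourier coefficients of $f$, and those of $g$ up to frequency $Cn^{a/\nu}\le Cn^{1-2a}$. This splits $\mathcal B$ into $\exp(O(n^{1-2a}\log n))=e^{o(n\epsilon_n^2)}$ cells of $L^2$ diameter at most $n^{-a}$. Pick one point in each cell, with likelihood $\Lambda_i$, and set $\phi=\max_i\mathbf 1\{\Lambda_i>\Lambda_0\}$.

Since $\mathbb E_W\sqrt{\Lambda_0\Lambda_i}\le e^{-n\epsilon_n^2/2}$, we have $\mathbb E_0\phi\to0$ and $\mathbb E_W[\Lambda_i(1-\phi)]\le e^{-n\epsilon_n^2/2}$. By Lemma 3.1 and (3.2), $\mathbb E_{f,g}(1-\phi)\le e^{Cn^{1-2a}-n\epsilon_n^2/4}$ on all of $\mathcal B$. Lemma 3.2(i) concludes. $\square$

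## 4. Identifiability and contraction around $f^0$ and $g^0$

### 4.1. Identifiability

Write $y^{[m]}=y^m$ for $m\ge0$ and $y^{[m]}=\bar y^{|m|}$ for $m<0$. Define
$$T_m(y)=2^{|m|+1}\,y^{[m]}\,e^{-|y|^2}.$$
We have $|y|^2+|y-z|^2=2|y-z/2|^2+|z|^2/2$. Moreover, the mean of $y^{[m]}$ under a law that is rotation invariant about $z/2$ is $(z/2)^{[m]}$. Therefore, for $\xi\sim\mathcal N_{\mathbb C}(0,1)$,
$$\mathbb E\,T_m(z+\xi)=z^{[m]}e^{-|z|^2/2}.\tag{4.1}$$
Conditioning on $\tau$ gives, when $\theta_1>0$,
$$\mathbb E_{f,g}\,T_k(Y_1)=\alpha_1\theta_1^{|k|}\;c_k(g),\tag{4.2}$$
$$\mathbb E_{f,g}\big[T_1(Y_k)\,T_{-k}(Y_1)\big]=\alpha_k\alpha_1\theta_1^{|k|}\;\theta_k\qquad(k\ne1).\tag{4.3}$$
In (4.3), the phases $e^{-2\pi\mathrm ik\tau}$ and $e^{2\pi\mathrm ik\tau}$ cancel, so $g$ does not appear.

*Proof of Theorem 2.2.* The law determines each $\alpha_k=\mathbb E_{f,g}T_0(Y_k)$, hence $\theta_1>0$. Then (4.2) determines every $c_k(g)$, and (4.3) determines every other $\theta_k$. $\square$

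### 4.2. Proof of the main theorem

Let $K=\lfloor a/t_n\rfloor$. For large $n$ we have $K^K\le n^a$ and $e^K=n^{o(1)}$.

*Point 1: frequencies $|k|\le K$.* Since $|T_m|\le2|m|^{|m|/2}$, the statistics in (4.2) and (4.3) are bounded by $4n^{a/2}$. By Lemma 3.3, their expectations are a posteriori within $4n^{-a/2}\log n$ of their true values.

Now consider the factors $\alpha_1\theta_1^{|k|}$ and $\alpha_k\alpha_1\theta_1^{|k|}$. Because $\theta_1^0>0$, their true values are at least $e^{-CK}=n^{-o(1)}$. By Proposition 3.4, they are a posteriori $1+O(Kn^{-\delta})$ times their true values, and $|\theta_1-\theta_1^0|\le Cn^{-\delta}$. Dividing by these factors, we get some $\delta'>0$ such that, a posteriori,
$$\max_{|k|\le K}\big(|c_k(g)-c_k(g^0)|+|\theta_k-\theta_k^0|\big)\le n^{-\delta'}.$$

*Point 2: frequencies $|k|>K$.* Both densities lie in $\mathfrak M_\nu(2A)$, so $\|(g-g^0)_{>K}\|\le4AK^{-\nu}$. Also $\|f^0_{>K}\|\le|f^0|_sK^{-s}$, and Proposition 3.4 gives $\|f_{>K}\|^2\le\|f^0_{>K}\|^2+n^{-\delta}$.

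By Parseval's identity, a posteriori,
$$\|g-g^0\|^2\lesssim Kn^{-2\delta'}+K^{-2\nu}\lesssim t_n^{2\nu},\qquad \|f-f^0\|^2\lesssim Kn^{-2\delta'}+n^{-\delta}+K^{-2s}\lesssim t_n^{2s}.\qquad\square$$

## 5. Lower bound

*Proof of Theorem 2.4.*

*Point 1: a family of parameters.* Put $m_0=1$. Given a sample size $n_j$ in the subsequence, put
$$D_j=\lceil3/t_{n_j}\rceil,\qquad m_j=2D_jm_{j-1}+1 .$$
Since $m_j\le Cm_{j-1}/t_{n_j}$ and $\eta_n\to0$, we can choose the $n_j$ successively so large that
$$m_{j+1}\ge jn_j,\qquad \eta_{n_j}t_{n_j}^s<2^{-j}m_j^{-s},\qquad \eta_{n_j}t_{n_j}^\nu<c_*2^{-j}m_j^{-\nu}.\tag{5.1}$$
Let $[x]$ be the integer nearest to $x$. As $m_j$ is odd, $[k/m_j]$ is unambiguous. For $\omega\in\{\pm1\}^{\mathbb N}$, define
$$f_\omega=e_1+\sum_{j\ge1}\omega_j2^{-j}m_j^{-s}e_{m_j},\qquad g_\omega=1+\sum_{k\ne0}x_k\Big(\prod_{j\ge1}\omega_j^{[k/m_j]}\Big)e_k,$$
where
$$x_k=c_*\Big(|k|^{-\beta}+\sum_{j\ge1}2^{-j}m_j^{-\nu}\mathbf 1_{|k|=m_j}\Big).$$
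For $c_*$ small, depending only on $A,\beta,\nu$, we have $\sum x_k\le1$ and $\sum|k|^{2\nu}x_k^2<A^2$. Thus $g_\omega$ is a density and $(f_\omega,g_\omega)\in\Theta$.

Let $\omega'$ differ from $\omega$ only in coordinate $j$. Look at the frequency $m_j$. By (5.1), the balls of radius $\eta_{n_j}t_{n_j}^s$ around $f_\omega$ and $f_{\omega'}$ are disjoint. So are the balls of radius $\eta_{n_j}t_{n_j}^\nu$ around $g_\omega$ and $g_{\omega'}$.

*Point 2: $n_j$ curves cannot distinguish $\omega$ from $\omega'$.* Truncate both shapes at frequency $m_j$. By Lemma 3.1, this moves each law by at most $C/m_{j+1}=o(1/n_j)$ in total variation. Let $p,p'$ be the resulting densities, and let $\mu$ be the difference between the laws of the two shifted truncated shapes.

Take a monomial of degree at most $D_j$ in the Fourier coefficients of the shifted shape and their conjugates. Its expectation has the form
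$$H\,\omega_j^d\,c_{dm_j+k}(g_\omega),$$
where $d\in\mathbb Z$, $H$ does not depend on $\omega_j$, and $|k|\le D_jm_{j-1}<m_j/2$. The last factor depends on $\omega_j$ exactly through $\omega_j^d$, so the product does not depend on $\omega_j$.

Hence $\mu$ annihilates all polynomials of degree at most $D_j$. By (3.1) and $\|f_\omega\|^2\le2$,
$$\mathbb E_W(p-p')^2=\iint e^{2\Re\langle u,v\rangle}d\mu(u)\,d\mu(v)\le4\sum_{i>D_j}\frac{4^i}{i!}=n_j^{-3+o(1)}.$$
The laws of $n_j$ curves under $\omega$ and $\omega'$ are therefore at total variation distance $o(1)$, uniformly in $\omega$.

*Point 3: conclusion.* Let $R_j(\omega)$ be the expected $\hat\Pi_{n_j}$-mass, under $\omega$, of the ball around $g_\omega$. Points 1 and 2 give $R_j(\omega)+R_j(\omega')\le1+o(1)$. Average over independent uniform signs. By Fatou's lemma, some $\omega$ satisfies $\liminf_jR_j(\omega)\le1/2$. The argument for $f$ is identical. $\square$

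## 6. Concluding remarks

The logarithmic rates come from the size $K^{K/2}$ of the statistics in (4.2) and (4.3). It limits the recoverable frequencies to $K\asymp\log n/\log\log n$, although the moduli $|\theta_k|$ are learnt at a polynomial rate. The exponent $b$ affects only the constant $M$ in Theorem 2.3, which is why a crude small ball estimate suffices. As in [BG2], the prior adapts to $s$ but uses $\nu$ and $A$.

## Appendix A. Small ball probabilities: proof of Proposition 2.1

The approximation scheme is the usual one for Gaussian priors [VZ]. For projections of Gaussian processes onto constraint sets, see [LD]. We use two classical facts about the periodic Sobolev space $H^\nu$ [RS, Chapters 4 and 5]:

- it is a Banach algebra for $\nu>1/2$;
- its bounded real elements are stable under composition with smooth functions.

In (a) and (b), integration by parts gives, for $m\ge1$,
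$$\theta_m(w)=(2\pi\mathrm im)^{-r}\zeta_m,\qquad\zeta_m\ \text{i.i.d. }\mathcal N_{\mathbb C}(0,1),$$
plus a multiple of $Z_m$ when $m<r$. In (c), let $w$ denote the series before projection, and put $r=\nu+1/2$.

In all cases the $\theta_m(w)$, $m\ge1$, are independent. Their variances are $O(m^{-2r})$ and their densities are at least $c\exp(-Cm^{2r}|z|^2)$. So for every real function $v$ and every $N\ge2$,
$$\mathbb P\Big(\max_{1\le m\le N}|\theta_m(w-v)|\le N^{-r-1}\Big)\ge\exp\big(-CN\log N-C|v_{\le N}|_r^2\big),\tag{A.1}$$
and this event is independent of $w_{>N}$.

**(a)** As $2\nu-2r\ge-1$, the series $\sum m^{2\nu-2r}|\zeta_m|^2$ diverges almost surely, so $w\notin H^\nu$. The density $p_w$ is continuous and positive, so $p_w\in H^\nu$ would imply $\log p_w\in H^\nu$, and hence $w\in H^\nu$.

**(b)** Let $F$ be the Fejér kernel of order $\lceil\epsilon^{-2}\rceil$, and put $g_1=(1-\epsilon)F*g^0+\epsilon$. Then
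$$|g_1|_\nu<A,\qquad\|g_1-g^0\|\le C\epsilon,\qquad g_1\ge\epsilon .$$
The density $g_1$ is a trigonometric polynomial of degree $O(\epsilon^{-2})$ with coefficients bounded by 1. By the chain rule, $v=\log g_1$ satisfies $|v|_r\le\epsilon^{-C}$.

Since $r>\nu+1/2$, we can choose $N\ge1/\epsilon$, polynomial in $1/\epsilon$, with $|v_{>N}|_\nu\le\epsilon$ and $\mathbb E|w_{>N}|_\nu^2\le\epsilon^2/2$. By (A.1) and Markov's inequality, $|w-v|_\nu\le4\epsilon$ with probability at least $\exp(-\epsilon^{-b})$, for some $b$.

Let $h$ be $w-v$ minus its mean, so that $p_w=g_1e^h/\int g_1e^h$. On the above event, the algebra property gives $\|p_w-g_1\|_{H^\nu}\le C\epsilon$. For small $\epsilon$, it follows that $p_w\in\mathfrak M_\nu(2A)$ and $\|p_w-g^0\|_1\le C\epsilon$. Conditioning on $\mathfrak M_\nu(2A)$ can only increase this probability.

**(c)** Take $v=g^0$, so that $|v_{\le N}|_r^2\le A^2N$ and $\|v_{>N}\|\le AN^{-\nu}$. By Markov's inequality, $\|w_{>N}\|\le CN^{-\nu}$ with probability at least $1/2$. With (A.1), we get $\|w-g^0\|\le CN^{-\nu}$ with probability at least $e^{-CN\log N}$. Projecting onto a closed convex set that contains $g^0$ does not increase the distance to $g^0$. Take $N\asymp\epsilon^{-1/\nu}$. $\square$
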